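\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\reals{\mathbb{R}}
\def\simplex{\mathbb{S}_n}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\oracle{{\sc Separation Oracle}\xspace}

\title{Approximate Convex Optimization without Regret Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2006 Hazan showed that a convex feasibility problem over the simplex
can be solved to accuracy $\eps$ with a number of oracle calls
proportional to $\frac1\eps$. He proved two main theorems, one for
strictly convex constraints and one for arbitrary convex constraints.
Both rest on logarithmic regret bounds, and the second algorithm solves
a quadratic program in each iteration.

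We give short, self-contained proofs of both theorems. For the second
and harder one, we keep a single matrix $A$, query the normalized
positive part of $A^{-1}\one$, and add a rank-one term to $A$. The
analysis uses one potential, which grows by at least one per iteration.
No projection is needed, so the quadratic program disappears from the
theorem.

For the first theorem, gradient steps of one fixed size suffice. That
proof takes a few lines and is a streamlined form of known estimates.
\end{abstract}

\section{Introduction}

Approximation algorithms for large convex programs trade accuracy for
cheap iterations. Lagrangian relaxation methods such as that of Plotkin,
Shmoys and Tardos \cite{PST} take a number of iterations proportional to
$\frac1{\eps^2}$. Bienstock and Iyengar \cite{BI} reduced this to
$\frac1\eps$ for packing linear programs. Hazan \cite{Haz} then obtained
the same dependence for programs of the form
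\begin{align}
f_j(x) &\le 0 \quad \forall j\in[m] \label{eqn:program}\\
x &\in \simplex \notag
\end{align}
Here $\simplex=\{x\in\reals^n : x\ge0,\ \sum_i x_i=1\}$, and the $f_j$
form a possibly infinite family of differentiable convex functions.

Two parameters describe an instance. The number $G>0$ bounds the
Euclidean norm $\|\nabla f_j(x)\|$ on $\simplex$. The number $H\ge0$
satisfies, for all $j$ and all $x,z\in\simplex$,
\begin{equation}\label{eqn:convex}
f_j(z)\ \ge\ f_j(x)+\nabla f_j(x)\cdot(z-x)+\tfrac H2\|z-x\|^2 .
\end{equation}
This holds whenever $\nabla^2f_j\succeq H\cdot I$, and it always holds
with $H=0$. As in \cite{Haz}, the constraints are called {\it strictly
convex} if $H>0$.

Given $x\in\simplex$, the \oracle returns some $j$ with $f_j(x)>\eps$,
or $FAIL$ if there is none. An algorithm {\it solves
\eqref{eqn:program} to accuracy $\eps$} if it returns either a point
$x\in\simplex$ with $f_j(x)\le\eps$ for all $j$, or a proof of
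infeasibility. Time is counted in arithmetic operations, and $\tilde O$
hides logarithmic factors.

\begin{theorem}[previous work, {\cite[Theorems 3 and 5]{Haz}}]
\label{thm:previous}
Program \eqref{eqn:program} can be solved to accuracy $\eps$ in either
of the following ways.
\begin{enumerate}
\item If $H>0$, with $\tilde O(\frac{G^2}{H\eps})$ oracle calls, and one
gradient computation and $O(n)$ time between calls.
\item With $\tilde O(\frac{nG}{\eps})$ oracle calls, and one gradient
computation, one generalized projection and $\tilde O(n^2)$ time between
calls.
\end{enumerate}
\end{theorem}

A {\it generalized projection} is the minimization of
$(x-y)^\top A(x-y)$ over $x\in\simplex$, for given $y$ and $A\succeq0$.

\subsection{Our results}

We prove both parts of Theorem \ref{thm:previous} directly. The only
outside tools are the rank-one formulas for inverses and determinants,
elementary inequalities, and linear-time median selection.

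\begin{theorem}[Main 1]\label{thm:strict}
If $H>0$, program \eqref{eqn:program} can be solved to accuracy $\eps$
with at most
$\lceil \frac{G^2}{H\eps}\ln(1+\frac H\eps)\rceil$ oracle calls, and one
gradient computation and $O(n)$ time between calls.
\end{theorem}

The same proof covers $H=0$. This gives Corollary 4 of \cite{Haz}
without the regularization used there.

\begin{cor}\label{cor:convex}
For arbitrary convex constraints, $\lceil\frac{G^2}{\eps^2}\rceil$ calls
suffice, with the same work between calls.
\end{cor}

Our main contribution is the proof of the second part, which also
strengthens it.

\begin{theorem}[Main 2]\label{thm:general}
For $\eps<2G$, program \eqref{eqn:program} can be solved to accuracy
$\eps$ with at most $\lceil\frac{4nG}{\eps}\ln\frac{20G}{\eps}\rceil$
oracle calls, and one gradient computation and $O(n^2)$ time between
calls. No projection is computed. For $\eps\ge2G$ one call suffices.
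\end{theorem}

{\bf Remark:} In Theorem \ref{thm:general}, $G$ need only bound the
$\ell_\infty$ norms of the gradients.

\begin{cor}\label{cor:lp}
Let $\|a_j\|\le1$ for $j\in[m]$, and let $\eps\le\frac12$. The linear
program $a_j\cdot x\ge0$ $(j\in[m])$, $x\in\simplex$, can be solved to
accuracy $\eps$ in $O(\frac n\eps\log\frac1\eps)$ iterations of
$O(n(m+n))$ time each.
\end{cor}

This is Corollary 6 of \cite{Haz} with the quadratic program removed.

\subsection{Relation to online learning and gradient methods}

{\bf General constraints.} The proof in \cite{Haz} reduces the program
to a game, passes to logarithms of the constraints, applies the regret
bound of the Online Newton Step, and translates the answer back. That
regret bound \cite{HAK} in turn uses a quadratic lower bound for
exp-concave functions, a Pythagorean inequality for generalized
projections, and a log-determinant estimate. Of these ingredients we
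keep only the last.

Later variants of the Online Newton Step replace the projection by a
barrier \cite{MG} or make it infrequent \cite{WZZ}, at the price of more
analysis. The number of calls can also be obtained by taking the better
of gradient descent and the ellipsoid method, since
$\min\{G^2/\eps^2,n^2\}\le nG/\eps$. That route needs both algorithms, a
treatment of centers outside the simplex, and a separate procedure to
recover multipliers \cite{NOR}. Loginov et al.\ \cite{LGD} minimize a
convex function over the simplex with only $\tilde O(G/\eps)$ queries,
but solve linear programs between them.

The closest arguments we know are the analysis of the second-order
perceptron \cite{CCG} and its recent adaptation by Sakaue \cite{Sak}.
They also combine the Sherman--Morrison formula with a log-determinant
and need no projection, but their learner is unconstrained. Sakaue
tracks a running sum of vectors alongside the matrix, and finishes by
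solving a quadratic inequality for the regret. We need neither step,
and our queries stay in the simplex. Playing a normalized positive part
is the rule of regret matching \cite{HM}, and the idea of altering the
gradient on the nonpositive coordinates comes from Orabona and P\'al
\cite{OP}. We have not found elsewhere the resulting algorithm, its
potential, or the way its multipliers are read off. Our argument is
specific to the simplex, which is the setting of the theorem, whereas
Hazan's also applies to other convex bodies.

\medskip
{\bf Strictly convex constraints.} Here the gain is modest. The
simplest route we know adapts the analysis of Lacoste-Julien, Schmidt
and Bach \cite{LSB}, which uses a decreasing step schedule tuned to $H$
and also removes the logarithm. Grimmer and Li \cite{GL} derive dual
certificates from such methods. We dispense with the schedule, so our
iterates do not depend on $H$ and one calculation gives both Theorem
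\ref{thm:strict} and Corollary \ref{cor:convex}. However, the one-step
inequality is classical, the contraction it yields appears in
\cite{Gri}, and constant steps with geometric weights appear in
\cite{Sti}. This proof is much shorter than the one through regret, but
about as long as that of \cite{LSB}, and we claim no new idea for it.

\section{The general scheme}

Both algorithms query points $x_1,\dots,x_T\in\simplex$. If the oracle
returns $FAIL$ at $x_t$, then $x_t$ is the answer. In the analysis we
may therefore assume that every call returns an index $j_t$. Write
$g_t=\nabla f_{j_t}(x_t)$. Since $f_{j_t}(x_t)>\eps$, inequality
\eqref{eqn:convex} gives
\begin{equation}\label{eqn:cut}
\forall z\in\simplex:\qquad
g_t\cdot(z-x_t)\ <\ f_{j_t}(z)-\eps-\tfrac H2\|z-x_t\|^2 .
\end{equation}
After $T$ calls the algorithm outputs a {\it dual solution}, by which we
mean weights $c_1,\dots,c_T\ge0$ such that
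\begin{equation}\label{eqn:dual}
\forall z\in\simplex:\qquad \sum_{t=1}^T c_t f_{j_t}(z)\ >\ 0 .
\end{equation}
Such weights prove that \eqref{eqn:program} is infeasible. They cannot
all vanish, so they can be normalized to a distribution over the
constraints, which is the form of output used in \cite{Haz}.

\section{Applications}

\subsection{Strictly convex programs}

Let $\Pi$ denote Euclidean projection onto $\simplex$. It takes $O(n)$
time and does not increase the distance to any point of $\simplex$
(Lemma \ref{lem:project} in the appendix). The algorithm is given in
Figure \ref{fig:fixed}.

\begin{figure}[h!]
\hrule\hrule\vspace{3pt}
{\sc FixedStepOpt}.\\
Let $\eta=\eps/G^2$, \ $q=e^{\eta H}$, \ $x_1=\frac1n\one$, \
$T=\lceil\frac{1}{\eta H}\ln(1+\frac H\eps)\rceil$.\\
For $t=1,\dots,T$:
\begin{itemize}
\item Call the oracle at $x_t$. On $FAIL$, return $x_t$.
\item Set $x_{t+1}=\Pi(x_t-\eta g_t)$.
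\end{itemize}
Return the weights $c_t=q^t$.
\vspace{3pt}\hrule
\caption{The algorithm for strictly convex constraints. The vector
$\one$ has all entries equal to one.\label{fig:fixed}}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Fix $z\in\simplex$ and let $r_t=\|x_t-z\|^2$. Note that
$r_1=\|z\|^2-\frac1n\le1$. By \eqref{eqn:cut}, together with
$\eta G^2=\eps$ and $1-\eta H\le q^{-1}$,
\[
r_{t+1}\ \le\ r_t+2\eta\,g_t\cdot(z-x_t)+\eta^2G^2
\ <\ q^{-1}r_t+2\eta f_{j_t}(z)-\eta\eps .
\]
Multiply by $q^t$ and sum over $t$. The distances telescope, leaving
\[
2\eta\sum_{t=1}^Tq^tf_{j_t}(z)\ >\ \eta\eps\sum_{t=1}^Tq^t-1
\ \ge\ \eta\eps\int_0^Tq^s\,ds-1\ =\ \frac\eps H\,(q^T-1)-1\ \ge\ 0 .
\]
This is \eqref{eqn:dual}. Each iteration uses one gradient and $O(n)$
further time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Take $H=0$, $q=1$ and $T=\lceil G^2/\eps^2\rceil$. The first inequality
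in the last display still holds, and its right side is
$\eta\eps T-1\ge0$.
\end{proof}

\subsection{Linear and convex programs}

In this section $H=0$ and $\delta=\frac{\eps}{2G}$. For
$x,z\in\simplex$ and $\|g\|_\infty\le G$ we have
$|g\cdot(z-x)|\le2G$. If $\eps\ge2G$, then \eqref{eqn:cut} shows that
the first constraint returned is positive on all of $\simplex$, and one
call is enough. From now on $0<\delta<1$.

The algorithm is given in Figure \ref{fig:rankone}. We write $y^+$ for
the coordinatewise maximum of $y$ and $0$, and put
\[
y_t=A_t^{-1}\one,\qquad w_t=\one\cdot y_t=y_t^\top A_ty_t
\qquad(1\le t\le T+1).
\]
Every $A_t$ is positive definite, so $w_t>0$. In particular
$y_t^+\ne0$, and $x_t$ is a well-defined point of $\simplex$.

\begin{figure}[h!]
\hrule\hrule\vspace{3pt}
{\sc RankOneOpt}.\\
Let $A_1=nI$ and $T=\lceil\frac{2n}{\delta}\ln\frac{10}{\delta}\rceil$.\\
For $t=1,\dots,T$:
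\begin{itemize}
\item Set $y_t=A_t^{-1}\one$ and $x_t=y_t^+/(\one\cdot y_t^+)$.
\item Call the oracle at $x_t$. On $FAIL$, return $x_t$.
\item Set $b_t(i)=1+\frac{g_t(i)-g_t\cdot x_t}{2G}$ if $y_t(i)>0$, and
$b_t(i)=0$ otherwise.
\item Set $A_{t+1}=A_t+b_tb_t^\top$.
\end{itemize}
Return the weights $c_t=(b_t\cdot y_{T+1})^+$.
\vspace{3pt}\hrule
\caption{The algorithm for arbitrary convex constraints.
\label{fig:rankone}}
\end{figure}

The idea is that $1/w_t$ is the minimum of $z^\top A_tz$ on the
hyperplane $\one\cdot z=1$. At a feasible point this quadratic form
grows by at most $1-\delta$ per iteration. Its minimum grows by at least
$1$, less the growth of $\ln\det A_t$, and the latter totals only about
$n\ln T$. The next two claims make this precise. The first shows why
setting coordinates of $b_t$ to zero can replace a projection.

\begin{claim}\label{claim:cut}
We have $b_t\in[0,2]^n$ and $b_t\cdot y_t\ge w_t$. For all
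$z\in\simplex$,
\[
0\ \le\ b_t\cdot z\ \le\ 1-\delta+\frac{f_{j_t}(z)}{2G}.
\]
\end{claim}
\begin{proof}
Define $a$ by $a(i)=1+\frac{g_t(i)-g_t\cdot x_t}{2G}$ for every $i$.
Then $a\in[0,2]^n$ and $0\le b_t\le a$. For $z\in\simplex$ we get
\[
0\ \le\ b_t\cdot z\ \le\ a\cdot z\ =\ 1+\frac{g_t\cdot(z-x_t)}{2G},
\]
and \eqref{eqn:cut} gives the stated bound. Since $a\cdot x_t=1$ and
$y_t^+$ is a multiple of $x_t$, we also have
$b_t\cdot y_t=a\cdot y_t^+=\one\cdot y_t^+\ge w_t$.
\end{proof}

\begin{claim}\label{claim:potential}
The potential $\frac1{w_t}+\ln\det A_t$ grows by at least $1$ in each
iteration.
\end{claim}
\begin{proof}
Let $u=1+b_t^\top A_t^{-1}b_t$. The rank-one formulas state that
\begin{equation}\label{eqn:rankone}
\det A_{t+1}=u\det A_t,\qquad
A_{t+1}^{-1}=A_t^{-1}-\frac{A_t^{-1}b_tb_t^\top A_t^{-1}}{u}.
\end{equation}
Hence $w_t-w_{t+1}=(b_t\cdot y_t)^2/u\ge w_t^2/u\ge w_tw_{t+1}/u$.
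Dividing by $w_tw_{t+1}$ gives $\frac1{w_{t+1}}-\frac1{w_t}\ge\frac1u$.
So the potential grows by at least $\frac1u+\ln u\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Write $A,y,w$ for $A_{T+1},y_{T+1},w_{T+1}$. The trace of $A$ is at most
$n^2+4nT$, so $\det A\le(n+4T)^n$ by the AM--GM inequality. Since
$\det A_1=n^n$, Claim \ref{claim:potential} and the choice of $T$
give\footnote{For the second inequality put
$k=T/n\ge\frac2\delta\ln\frac{10}\delta$. Applying $\ln v\le v-1$ to
$v=\delta(1+4k)/8$ gives
$1+\ln(1+4k)\le\ln\frac8\delta+\frac18+\frac{\delta k}2
\le\ln\frac{10}\delta+\frac{\delta k}2\le\delta k$.}
\begin{equation}\label{eqn:final}
\frac1w\ >\ T-n\ln\Big(1+\frac{4T}n\Big)\ \ge\ n+(1-\delta)T .
\end{equation}
Fix $z\in\simplex$. Expanding $1=z^\top Ay$, and using $\|z\|\le1$ and
Claim \ref{claim:cut}, we obtain
\begin{align*}
1\ &=\ n\,y\cdot z+\sum_t(b_t\cdot y)(b_t\cdot z)
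\ \le\ n\|y\|+\sum_tc_t\,(b_t\cdot z)\\
&\le\ \Big[\,n\|y\|+(1-\delta)\sum_tc_t\Big]
+\frac1{2G}\sum_tc_tf_{j_t}(z).
\end{align*}
Now $n\|y\|^2+\sum_tc_t^2\le y^\top Ay=w$. By the Cauchy--Schwarz
inequality, the bracket is at most $\sqrt{w\,(n+(1-\delta)^2T)}$, and
this is less than $1$ by \eqref{eqn:final}. Therefore
$\sum_tc_tf_{j_t}(z)>0$, which is \eqref{eqn:dual}.

For the running time, store $A_t^{-1}$ and update it by
\eqref{eqn:rankone}. Each iteration then uses one gradient and $O(n^2)$
further time. The weights are computed once, after the last call, from
the stored vectors $b_t$. This takes $O(nT)$ time, which is dominated by
the total cost of the iterations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lp}]
Apply Theorem \ref{thm:general} to $f_j(x)=-a_j\cdot x$ with $G=1$. The
oracle evaluates all $m$ constraints in $O(mn)$ time.
\end{proof}

\appendix

\section{Projection onto the simplex}

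This appendix is needed only for {\sc FixedStepOpt}. The procedure in
\cite{Haz} sorts the coordinates and takes $O(n\log n)$ time. To meet
the stated $O(n)$ bound we recall the standard median search
\cite{Bru}. It uses the fact that a median of $k$ numbers can be found
deterministically in $O(k)$ time \cite{BFPRT}.

\begin{lemma}\label{lem:project}
Given $v\in\reals^n$, one can compute in $O(n)$ time a point
$x=\Pi(v)\in\simplex$ with $\|x-z\|\le\|v-z\|$ for all $z\in\simplex$.
\end{lemma}
\begin{proof}
The function $h(\mu)=\sum_i(v_i-\mu)^+$ is continuous, decreases from
$\infty$ to $0$, and is strictly decreasing where it is positive. Let
$\tau$ be the solution of $h(\tau)=1$, and set $x_i=(v_i-\tau)^+$. Then
$x\in\simplex$, and $v_i-x_i\le\tau$ with equality whenever $x_i>0$. For
$z\in\simplex$ this gives $(v-x)\cdot(x-z)\ge\tau-\tau=0$, and hence
$\|v-z\|^2\ge\|v-x\|^2+\|x-z\|^2$.

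To find $\tau$, keep a list of undecided entries of $v$, initially all
of them. Keep also the number $k$ and the sum $S$ of the entries known
to exceed $\tau$. Let $\mu$ be a median entry of the list, and compute
\[
h(\mu)=S-k\mu+\sum_{v_i\text{ in the list}}(v_i-\mu)^+ .
\]
If $h(\mu)\ge1$, then $\mu\le\tau$, and we discard the listed entries
that are at most $\mu$. Otherwise $\mu>\tau$, and we transfer the listed
entries that are at least $\mu$ to $k$ and $S$. The remaining entries
always lie between the discarded and the transferred ones, which
justifies the formula for $h(\mu)$. Each round takes time linear in the
length of the list and removes at least half of it, so the total is
$O(n)$. When the list is empty, $\tau=(S-1)/k$.
\end{proof}

\end{document}
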